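\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{question}{Question}

\begin{document}

\thispagestyle{plain}

\title{Few paths force many stars: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C05}
\keywords{trees, subtrees, local profile, paths, stars}

\begin{abstract}
Czabarka, Sz\'ekely and Wagner proved that four properties of a growing sequence of trees are equivalent for each $k\ge4$: the proportion of paths among the $k$-vertex subtrees tends to $0$; the number of these subtrees is superlinear; the sum of the $(k-1)$th powers of the degrees is superlinear; the proportion of stars tends to $1$. We give a short, self-contained proof. Its main step assigns each subtree other than a star to one of its edges and applies H\"older's inequality once. The same count yields a nonlinear inequality between the proportions of paths and stars, with an exponent that is optimal for $k\ge6$.
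\end{abstract}

\maketitle

\section{Introduction}

The \emph{local profile} of a tree, introduced by Bubeck and Linial \cite{BL}, records how often each small tree occurs in it. Fix an integer $k\ge4$, and let $T$ be a tree with $|T|\ge k$ vertices. Write $Z_k(T)$ for the number of its $k$-vertex subtrees and $c(S,T)$ for the number of its subtrees isomorphic to $S$. The \emph{$k$-profile} of $T$ is the vector of the ratios $c(S,T)/Z_k(T)$, with one entry for each $k$-vertex tree $S$. Its first two entries belong to the path $P_k$ and the star $S_k$:
$$p_1^{(k)}(T)=\frac{c(P_k,T)}{Z_k(T)},\qquad p_2^{(k)}(T)=\frac{c(S_k,T)}{Z_k(T)}.$$

Let $\Delta(k)$ be the set of limits of $k$-profiles of trees whose size tends to infinity. Bubeck and Linial proved that $\Delta(k)$ is convex and that $p_1+p_2$ is bounded away from zero on it. The third of their open problems is the following.

\begin{question}
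If $p\in\Delta(k)$ and $p_1=0$, must $p_2$ equal $1$?
\end{question}

The answer is yes, as was shown by Czabarka, Sz\'ekely and Wagner \cite{CSW} and independently by Bubeck, Edwards, Mania and Supko \cite{BEMS}. Our purpose is to give a simpler proof of the main theorem of \cite{CSW}, which contains this answer. Throughout, $d(v)$ is the degree of $v$ in the whole tree, even when $v$ is viewed as a vertex of a subtree.

\begin{theo}[\cite{CSW}]\label{thm:main}
Let $k\ge4$. For any trees $T_1,T_2,\ldots$ with $|T_n|\to\infty$, each of the following conditions implies the other three:
\begin{enumerate}
\item[(M1)] $p_1^{(k)}(T_n)\to0$,
\item[(M2)] $Z_k(T_n)/|T_n|\to\infty$,
\item[(M3)] $\sum_{v\in V(T_n)}d(v)^{k-1}/|T_n|\to\infty$,
\item[(M4)] $p_2^{(k)}(T_n)\to1$.
\end{enumerate}
\end{theo}

We know of no proofs of (M1) $\Rightarrow$ (M4) besides those in \cite{CSW} and \cite{BEMS}. Both deal with two difficulties. The first is to bound the number of subtrees that are not stars. In \cite{CSW}, these are divided into balanced and unbalanced ones, the degrees are sorted into geometric ranges, and a parameter is optimized. In \cite{BEMS}, the tree is built in stages, and the subtrees created at each stage are split by a degree threshold and then by a distance. Here, a suitable choice of one edge in each subtree gives a single count, with no cases and no parameter. The second difficulty is that trees of small diameter may contain no $k$-vertex path. It is handled by an induction on the height in \cite{CSW}, and by gluing trees and the Stolz--Ces\`aro theorem in \cite{BEMS}. Here it is absorbed by the error term of Lemma~\ref{lem:paths}.

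Several ingredients come from earlier work. Both \cite{CSW} and \cite{BEMS} compare stars with the sum in (M3), find about one path per vertex, grow subtrees leaf by leaf under a maximum degree bound, and use H\"older's or Jensen's inequality; some of these ideas are already in \cite{BL}. Closest to our Lemma~\ref{lem:nonstars} is the treatment in \cite{BEMS} of the $5$-vertex tree that is neither a path nor a star. There, its copies are counted by a sum over the edges, which is estimated by rooting the tree and splitting at a threshold. Bounding the smaller degree on an edge by the degree of the end farther from the root is a device of Chiba and Nishizeki \cite{CN}.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:ineq}, which is not needed for it, sharpens an inequality of \cite{BEMS}.

\section{Proof of the main theorem}\label{sec:main}

Let $T$ be a tree with at least $k$ vertices, and put
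$$M=M(T)=\sum_{v\in V(T)}d(v)^{k-1}.$$
Note that $M\ge|T|$. We estimate the numbers of stars, of paths and of non-stars in terms of $M$. The first estimate is standard.

\begin{lemma}\label{lem:stars}
We have $(k-1)^{-(k-1)}M-|T|\le c(S_k,T)\le M$.
\end{lemma}

\begin{proof}
A vertex of degree $d$ is the center of $\binom{d}{k-1}$ stars with $k$ vertices, and
$$\Big(\frac{d}{k-1}\Big)^{k-1}-1\le\binom{d}{k-1}\le d^{k-1},$$
the left side being negative if $d<k-1$. Sum over all vertices.
\end{proof}

\begin{lemma}\label{lem:paths}
We have $|T|\le c(P_k,T)+kM^{(k-2)/(k-1)}$.
\end{lemma}

\begin{proof}
Root $T$ anywhere. From each vertex of depth at least $k-1$, take $k-1$ steps towards the root. The resulting paths are distinct, so there are at most $c(P_k,T)$ such vertices. All degrees are at most $M^{1/(k-1)}$, so each of the depths $0,1,\ldots,k-2$ holds at most $M^{(k-2)/(k-1)}$ vertices.
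\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:nonstars}
With $\delta=\frac1{(k-1)(k-2)}$, we have
$$Z_k(T)-c(S_k,T)\le(k-1)!\,|T|^{\delta}M^{1-\delta}.$$
\end{lemma}

\begin{proof}
For an edge $e$ of $T$, let $x_e\le y_e$ be the degrees of its ends. Let $S$ be a $k$-vertex subtree that is not a star. Its inner vertices (those that are not leaves of $S$) form a tree with at least two vertices. Choose an inner vertex $v$ with $d(v)$ maximal, an inner vertex $u$ adjacent to $v$, and a neighbor $w\ne v$ of $u$ in $S$. Assign $S$ to the edge $e=uv$. Then $d(u)=x_e$, and all inner vertices of $S$ have degree at most $y_e$ in $T$.

Given $e$, there are at most $2x_e$ choices for the path $vuw$. We obtain $S$ from this path by attaching $k-3$ vertices one at a time. Each is attached to an inner vertex of $S$, so there are at most $jy_e$ choices when $j$ vertices are present. Since $2\cdot3\cdots(k-1)=(k-1)!$, this gives
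\begin{equation}\label{eq:count}
Z_k(T)-c(S_k,T)\le(k-1)!\sum_e x_e\,y_e^{k-3}.
\end{equation}

Now root $T$. Each $x_e$ is at most the degree of the end of $e$ farther from the root, and these ends are distinct for distinct edges. Moreover, each vertex $z$ lies on $d(z)$ edges. These two facts give, respectively,
\begin{equation}\label{eq:sums}
\sum_e x_e^{k-1}\le M\qquad\text{and}\qquad\sum_e y_e^{k-2}\le\sum_z d(z)\cdot d(z)^{k-2}=M.
\end{equation}
As $\delta+\frac1{k-1}+\frac{k-3}{k-2}=1$, H\"older's inequality yields
\[
\sum_e x_e\,y_e^{k-3}\le\Big(\sum_e1\Big)^{\delta}\Big(\sum_e x_e^{k-1}\Big)^{\frac1{k-1}}\Big(\sum_e y_e^{k-2}\Big)^{\frac{k-3}{k-2}}\le|T|^{\delta}M^{1-\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $T=T_n$, with $n$ so large that $|T|\ge k$. Condition (M3) says that $|T|=o(M)$. Since $|T|\le M$, Lemmas~\ref{lem:stars} and~\ref{lem:nonstars} give
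\begin{equation}\label{eq:total}
(k-1)^{-(k-1)}M-|T|\le Z_k(T)\le k!\,M,
\end{equation}
so (M2) and (M3) are equivalent.

If (M3) holds, then the number of stars has order $M$ by Lemma~\ref{lem:stars}, while the number of non-stars is $o(M)$ by Lemma~\ref{lem:nonstars}. This is (M4), which implies (M1) because $P_k$ is not a star.

Finally, Lemma~\ref{lem:paths} and \eqref{eq:total} give
$$\frac{|T|}{M}\le k!\,p_1^{(k)}(T)+kM^{-1/(k-1)}.$$
Since $M\ge|T|\to\infty$, this shows that (M1) implies (M3).
\end{proof}

\section{An inequality between paths and stars}\label{sec:ineq}

For $k\ge5$, Bubeck, Edwards, Mania and Supko \cite[Theorem 2]{BEMS} bounded $1-p_2$ on $\Delta(k)$ by a constant times a power of $p_1$. Their exponent is smaller than $\frac1{(k-1)(k-2)}$. Applying H\"older's inequality to \eqref{eq:count} with different weights gives a larger exponent, which is best possible for $k\ge6$.

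\begin{theo}\label{thm:ineq}
Let $k\ge4$ and $\gamma=(k-2)^{-2}$. Every $p\in\Delta(k)$ satisfies
$$1-p_2\le2(k-1)!\,(k-1)^{k-1}\,p_1^{\gamma}.$$
For $k\ge6$, no inequality $1-p_2\le Cp_1^{\gamma'}$ with constants $C$ and $\gamma'>\gamma$ holds on all of $\Delta(k)$.
\end{theo}

\begin{proof}
The rooting argument for \eqref{eq:sums} also gives $\sum_e x_e\le\sum_z d(z)<2|T|$. We have
$$x_e\,y_e^{k-3}=x_e^{\gamma}\,\big(x_e^{k-1}\big)^{(k-3)\gamma}\,\big(y_e^{k-2}\big)^{(k-2)(k-3)\gamma},$$
and the three outer exponents add up to $1$. Thus \eqref{eq:count}, \eqref{eq:sums} and H\"older's inequality yield
\begin{equation}\label{eq:sharp}
Z_k(T)-c(S_k,T)\le2(k-1)!\,|T|^{\gamma}M^{1-\gamma}.
\end{equation}
Let $T$ run through a sequence of trees with $|T|\to\infty$ whose $k$-profiles tend to $p$. Lemma~\ref{lem:paths} gives $|T|\le c(P_k,T)+o(M)$, so by Lemma~\ref{lem:stars},
$$(k-1)^{-(k-1)}M\le c(S_k,T)+c(P_k,T)+o(M)\le Z_k(T)+o(M).$$
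Hence $M\le((k-1)^{k-1}+o(1))Z_k(T)$, and so $|T|\le(p_1+o(1))Z_k(T)$. Substituting these bounds into \eqref{eq:sharp} proves the inequality.

For the second assertion we glue, as in \cite{BL}, trees of height two like those used in \cite{BEMS}. Let $k\ge6$, and let $t\ge2$ be an integer. Let $G$ be the rooted tree in which the root has $t^{k-1}$ children and each of these has $t^{k-2}$ children, all of them leaves. Form a tree $H$ from $m$ copies of $G$ by joining consecutive copies, leaf to leaf, with paths through $k$ new vertices, using each leaf at most once. All implied constants below depend only on $k$.

The degrees of $H$ give $M(H)=O(mt^{(k-1)^2})$. By \eqref{eq:total} and a count of the stars centered at the roots,
$$Z_k(H)=\Theta\big(mt^{(k-1)^2}\big).$$
In any copy of $G$, a path from the root to a leaf together with $k-3$ further children of the root forms a non-star. Therefore
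$$Z_k(H)-c(S_k,H)\ge m\,t^{2k-3}\binom{t^{k-1}-1}{k-3}=\Omega\big(mt^{(k-1)^2-1}\big).$$
A $k$-vertex path is too long to lie in one copy of $G$ and too short to meet two copies. So one of its ends is among the fewer than $km$ new vertices. Its other end lies in one of the two neighboring copies or on a joining path attached to them. Hence $c(P_k,H)=O(mt^{2k-3})$.

Let $m\to\infty$ along a subsequence for which the $k$-profiles converge. Since $(k-1)^2-(2k-3)=(k-2)^2$, the limit $p\in\Delta(k)$ satisfies
$$1-p_2=\Omega(t^{-1})\qquad\text{and}\qquad p_1=O\big(t^{-(k-2)^2}\big).$$
Letting $t\to\infty$ rules out every exponent $\gamma'>\gamma$.
\end{proof}

For $k=4$ we simply have $1-p_2=p_1$. For $k=5$ the tree $G$ contains $k$-vertex paths, and we make no claim that the exponent is optimal.

\end{document}
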